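\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mc}{mc}

\begin{document}

\title{Double shuffle relations and connection matrices\\ of rigid Fuchsian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate an arbitrary solution of the regularized double shuffle relations at the residue matrices of a rigid Fuchsian system of any rank. We prove that the resulting matrix is determined by the single zeta values of the solution, up to unimodular changes of basis in the generalized eigenspaces. Hence the gamma product formulas and the duality for the connection coefficients of such systems are consequences of the double shuffle relations. This answers the duality deduction problem for these coefficients; the general problem remains open. We also obtain trace identities common to all rigid systems.
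\end{abstract}

\section{Introduction}\label{sec-1}

The object of this paper is the matrix $\Phi(tA,tB)$. Here $\Phi$ is a non-commutative power series satisfying the regularized double shuffle relations (the definition is recalled in \S2), and $A,B$ are complex $n\times n$ matrices, which we regard as the residues of the differential equation
\begin{equation}\label{ode}
\frac{dG}{dx}=t\left(\frac{A}{x}+\frac{B}{x-1}\right)G .
\end{equation}
We always write $C=-A-B$ for the residue at infinity.

We begin with some background. The multiple zeta values
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_r\ge2)
\]
are, up to sign, coefficients of Drinfeld's series $\Phi_{\rm KZ}(e_0,e_1)$, and for small $t$ the matrix $\Phi_{\rm KZ}(tA,tB)$ connects the normalized solutions of \eqref{ode} at $0$ and at $1$. Conjecturally, every relation among these numbers follows from the regularized double shuffle relations (Ihara--Kaneko--Zagier \cite{IKZ}, Racinet \cite{Ra}). This is not known even for the duality
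\begin{equation}\label{duality}
\Phi(e_0,e_1)=\Phi(e_1,e_0)^{-1}.
\end{equation}
The question is called the \emph{duality deduction problem}; see Kawamura--Maesaka \cite[\S7.2]{KM} for its present state.

Several special cases have been treated. Kajikawa \cite{Kaj} deduced the duality for the sums of fixed weight, depth and height, and Kawasaki--Tanaka \cite{KaT} obtained further families. Li \cite{Li} deduced the relation of Ohno--Zagier \cite{OZ}, which comes from the connection formula of Gauss, that is, from the case $n=2$ of \eqref{ode}.

The equation of Gauss is the first example of a rigid system. Let $\fz(A)$ be the space of matrices commuting with $A$. The pair $(A,B)$ is \emph{rigid} if it is irreducible and
\begin{equation}\label{rigid}
\dim\fz(A)+\dim\fz(B)+\dim\fz(C)=n^2+2 .
\end{equation}
The generalized hypergeometric systems and the even and odd families of Simpson \cite{Si} are rigid, and so are infinitely many other types. Katz \cite{Katz} showed that all of them are built from rank one by middle convolution, and Oshima \cite{Os} expressed the connection coefficients between simple exponents of rigid equations as products of gamma values. Each such formula yields relations among multiple zeta values in all weights. One may therefore ask whether Li's theorem extends to every rigid system.

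We show that it does. Let $\Phi$ and $\Phi'$ be two solutions of the double shuffle relations with the same single zeta values. Our main result is that
\begin{equation}\label{main}
\Phi(tA,tB)=g\,\Phi'(tA,tB)\,h
\end{equation}
for every rigid pair, where $h$ commutes with $A$, $g$ commutes with $B$, and they have determinant $1$ on each generalized eigenspace of $A$ and of $B$ respectively. There is no restriction on the rank or on the Jordan forms. The duality \eqref{duality} holds on rigid pairs in the same sense, and so it holds exactly for the connection coefficients between simple eigenvalues and for the determinants of the square spectral blocks. We do not prove \eqref{duality} itself. As Proposition \ref{faithful} shows, it is equivalent to the removal of the factors $g$ and $h$ from our duality formula.

Our method rests on the fact that the Mellin transform turns middle convolution into multiplication by a scalar function, which the harmonic product controls. The interpretation of the harmonic product through convolution goes back to Deligne--Terasoma \cite{DT} (see also Markarian \cite{Ma}). Harmonic products with a factor of depth one are related to the Kashiwara--Vergne equations in \cite{KM}. We also make essential use of the theorem of Enriquez--Furusho \cite{EF} and Schneps \cite{Sch} that double shuffle elements define special derivations.

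In \S2 we establish an Euler transformation formula for arbitrary solutions (Theorem \ref{euler}). In \S3 we apply it to rigid pairs and obtain the gamma product formula (Theorem \ref{gamma}). Section 4 concerns a trace function attached to the double shuffle Lie algebra, which turns out to vanish on all rigid systems (Theorem \ref{vanish}). In \S5 we prove \eqref{main} (Theorem \ref{T-main}) and derive the duality and determinant formulas (Theorems \ref{T-dual} and \ref{T-det}).

\section{Transfer functions and the Euler transformation}\label{sec-2}

\subsection{The double shuffle relations}

Throughout, $K$ is a commutative $\C$-algebra and $t$ is a formal variable. We write $\langle F\mid W\rangle$ for the coefficient of a word $W$ in $F\in K\langle\!\langle e_0,e_1\rangle\!\rangle$, and put
\[
\zeta_F(k)=-\langle F\mid e_0^{k-1}e_1\rangle,\qquad
\Gamma_F(x)=\exp\Bigl(\sum_{k\ge2}\frac{(-1)^k}{k}\zeta_F(k)x^k\Bigr).
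\]
Let $\pi(F)$ be obtained from $F$ by deleting the words that end in $e_0$. It is a series in the letters $y_k=-e_0^{k-1}e_1$ $(k\ge1)$. The harmonic coproduct $\Delta_*$ is the algebra homomorphism determined by
\[
\Delta_*Y(s)=Y(s)\otimes Y(s),\qquad Y(s)=1+\sum_{k\ge1}y_ks^{-k}.
\]

\begin{definition}
Let $\DMR(K)$ be the set of series $\Phi$ such that $\Phi$ is the exponential of a Lie series without linear terms and
$\Phi_*=\Gamma_\Phi(y_1)^{-1}\pi(\Phi)$ satisfies $\Delta_*\Phi_*=\Phi_*\otimes\Phi_*$.
\end{definition}

These conditions are the regularized double shuffle relations. The series $\Phi_{\rm KZ}$ satisfies them, with $\zeta_\Phi(k)=\zeta(k)$ and $\Gamma_\Phi(x)=e^{\gamma x}\Gamma(1+x)$, where $\gamma$ is Euler's constant. We say that an identity \emph{follows from} these relations if it holds for all $K$ and all $\Phi\in\DMR(K)$. Equivalently, it lies in the ideal which they generate.

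\subsection{Transfer functions}

Let $A$ be an endomorphism of a finite dimensional complex vector space $V$, and suppose that $B=vu$ with linear maps $u\colon V\to U$ and $v\colon U\to V$. The \emph{transfer function} of $(A,u,v)$ is
\begin{equation}\label{transfer}
R(s)=1-u(s-A)^{-1}v=1+\sum_{k\ge1}R_ks^{-k},\qquad R_k=-uA^{k-1}v .
\end{equation}
It describes the difference equation into which the Mellin transform converts \eqref{ode}, but we shall use it only algebraically. Since $s+C=s-A-vu$, direct multiplication gives
\begin{equation}\label{inverse}
R(s)^{-1}=1+u(s+C)^{-1}v .
\end{equation}
For a series $F$ in the $y_k$ and any matrix series $R(s)=1+\sum R_ks^{-k}$, we denote by $F[R]$ the result of the substitution $y_k\mapsto t^kR_k$.

\begin{lemma}\label{L-eigen}
Let $F$ be a Lie series without linear terms, or the exponential of one. If $w$ is a vector or a matrix with $Aw=aw$ for some $a\in\C$, then
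\[
u\,F(tA,tB)\,w=\pi(F)[R(s+a)]\,uw .
\]
\end{lemma}

\begin{proof}
We may replace $A$ by $A-a$ without changing $F(tA,tB)$, and this replaces $R(s)$ by $R(s+a)$. So let $a=0$. Then the words ending in $e_0$ annihilate $w$, and for the others we have
\[
u\,(-A^{k_1-1}B)\cdots(-A^{k_r-1}B)=R_{k_1}\cdots R_{k_r}u .\qedhere
\]
\end{proof}

\begin{lemma}\label{L-twist}
For $\Phi\in\DMR(K)$ and $a,b\in\C$, we have
\[
\Phi_*\Bigl[\frac{s+a}{s+b}\,R(s)\Bigr]=\frac{\Gamma_\Phi(tb)}{\Gamma_\Phi(ta)}\,\Phi_*[R(s)].
\]
\end{lemma}

\begin{proof}
Let $f$ be a scalar series with constant term $1$. Substituting $f$ in the first factor and $R$ in the second factor of $\Delta_*\Phi_*=\Phi_*\otimes\Phi_*$, we get $\Phi_*[fR]=\Phi_*[f]\,\Phi_*[R]$. Since $\Phi$ contains no positive power of $e_1$ alone, $\Phi_*[1+a/s]=\Gamma_\Phi(ta)^{-1}$. The two formulas give the lemma.
\end{proof}

\subsection{The Euler transformation}

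Following Dettweiler--Reiter \cite{DR}, we define the \emph{convolution} of $(A,B)$ with parameter $\lambda\in\C$ to be the pair
\[
A_\lambda=\begin{pmatrix}A+\lambda&B\\0&0\end{pmatrix},\qquad
B_\lambda=\begin{pmatrix}0&0\\A&B+\lambda\end{pmatrix}.
\]
Put $\iota_0=\binom10$, $\iota_1=\binom01$ and $u_\lambda=(A,\ B+\lambda)$, so that $B_\lambda=\iota_1u_\lambda$.

\begin{lemma}\label{L-conv}
Let $R$ be the transfer function of $(A,1,B)$ and $R^\lambda$ that of $(A_\lambda,u_\lambda,\iota_1)$. Then
\[
R^\lambda(s+\lambda)=\frac{s}{s+\lambda}\,R(s).
\]
\end{lemma}

\begin{proof}
The two blocks of $(s+\lambda)(s+\lambda-A_\lambda)^{-1}\iota_1$ are $(s-A)^{-1}B$ and $1$. Hence
\[
(s+\lambda)R^\lambda(s+\lambda)=s+\lambda-A(s-A)^{-1}B-B-\lambda=s-s(s-A)^{-1}B.\qedhere
\]
\end{proof}

\begin{theorem}\label{euler}
For every $\Phi\in\DMR(K)$, every pair $(A,B)$ and every $\lambda\in\C$,
\begin{equation}\label{E-euler}
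u_\lambda\,\Phi(tA_\lambda,tB_\lambda)\,\iota_0
=\frac{\Gamma_\Phi(-t(B+\lambda))}{\Gamma_\Phi(-tB)}\;\Phi(tA,tB)\;\frac{\Gamma_\Phi(t(A+\lambda))}{\Gamma_\Phi(tA)}\,A .
\end{equation}
\end{theorem}

\begin{proof}
The coefficient of each power of $t$ is a polynomial in the entries of $A$. We may thus assume that $A$ is diagonalizable, and test \eqref{E-euler} on a vector $w$ with $Aw=aw$. We have
\[
A_\lambda\iota_0w=(a+\lambda)\iota_0w,\qquad u_\lambda\iota_0w=aw,\qquad u_\lambda\iota_1=B+\lambda.
\]
Lemma \ref{L-eigen} and the definition of $\Phi_*$ therefore give
\begin{align*}
u_\lambda\Phi(tA_\lambda,tB_\lambda)\iota_0w&=\Gamma_\Phi(-t(B+\lambda))\,\Phi_*[R^\lambda(s+a+\lambda)]\,aw,\\
\Phi(tA,tB)w&=\Gamma_\Phi(-tB)\,\Phi_*[R(s+a)]\,w .
\end{align*}
By Lemmas \ref{L-conv} and \ref{L-twist},
\[
\Phi_*[R^\lambda(s+a+\lambda)]=\frac{\Gamma_\Phi(t(a+\lambda))}{\Gamma_\Phi(ta)}\,\Phi_*[R(s+a)],
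\]
and the assertion follows.
\end{proof}

Suppose that a column $w$ and a row $\ell$ satisfy $Aw=aw$ and $\ell B=b\ell$. Then $w'=\iota_0w$ and $\ell'=\ell u_\lambda$ satisfy $A_\lambda w'=(a+\lambda)w'$, $\ell'B_\lambda=(b+\lambda)\ell'$ and $\ell'w'=a\,\ell w$. From \eqref{E-euler} we obtain
\begin{equation}\label{step}
\ell'\,\Phi(tA_\lambda,tB_\lambda)\,w'
=a\,\frac{\Gamma_\Phi(t(a+\lambda))\,\Gamma_\Phi(-t(b+\lambda))}{\Gamma_\Phi(ta)\,\Gamma_\Phi(-tb)}\;\ell\,\Phi(tA,tB)\,w .
\end{equation}

\begin{example}
When $n=1$ we have $\Phi(tA,tB)=1$, and \eqref{step} is the formula of Gauss. For instance, the part of degree two of $\Phi$ is $-\zeta_\Phi(2)[e_0,e_1]$, and with $\ell=w=1$ the coefficient of $t^2$ on either side is $a\lambda(a+b+\lambda)\zeta_\Phi(2)$.

We may repeat the construction $m$ times, adding scalars before the $j$-th step so that the two marked eigenvalues become prescribed numbers $a_j,b_j$. This produces a pair of size $2^m$, depending on $3m$ free parameters, for which
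\[
\ell\,\Phi(tA,tB)\,w=\prod_{j=1}^m a_j\,
\frac{\Gamma_\Phi(t(a_j+\lambda_j))\,\Gamma_\Phi(-t(b_j+\lambda_j))}{\Gamma_\Phi(ta_j)\,\Gamma_\Phi(-tb_j)} .
\]
\end{example}

\section{Rigid systems and the gamma product formula}\label{sec-3}

We first recall Katz's algorithm, for any number of singular points. A tuple $\mathbf A=(A_1,\ldots,A_m)$ of $n\times n$ matrices, with $m\ge2$ and $n\ge1$, is \emph{rigid} if it is irreducible and
\[
\sum_{i=1}^m\dim\fz(A_i)+\dim\fz(A_1+\cdots+A_m)=(m-1)n^2+2 .
\]
Its convolution is the tuple $(G_1,\ldots,G_m)$ on $(\C^n)^m$, where the $i$-th block row of $G_i$ is $(A_1,\ldots,A_i+\lambda,\ldots,A_m)$ and the other block rows are zero. The subspace
\[
N=\bigoplus_i\ker A_i+\bigcap_i\ker G_i
\]
is spanned by common eigenvectors of the $G_i$. The tuple induced on $(\C^n)^m/N$ is the \emph{middle convolution} $\mc_\lambda\mathbf A$. If $\lambda\ne0$, the sum defining $N$ is direct, and $\bigcap_i\ker G_i$ is the diagonal copy of $\ker(A_1+\cdots+A_m+\lambda)$.

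We use the following results of Katz \cite{Katz}, in the additive form given in \cite[Appendix]{DR}.
\begin{itemize}
\item[(K1)] If $\mathbf A$ is rigid, at least two of the $A_i$ are non-zero, and $\lambda\neq0$, then $\mc_\lambda\mathbf A$ is rigid.
\item[(K2)] If $\mathbf A$ is rigid of size $n\ge2$, then after adding suitable scalars to the $A_i$, some $\mc_\lambda\mathbf A$ is rigid of size less than $n$.
\end{itemize}

We also need the following standard consequences of \eqref{rigid}.

\begin{lemma}\label{L-rigid}
Let $(A,B)$ be a rigid pair.

\noindent{\rm(i)} If $[X,A]+[Z,C]=0$, there is $\eta\in\fz(B)$ with $X-\eta\in\fz(A)$ and $Z-\eta\in\fz(C)$.

\noindent{\rm(ii)} Let $p,q,r$ be polynomials with $\tr(p(A)+q(B)+r(C))=0$. For $\ep$ near $0$ there is a holomorphic family of rigid pairs $(A(\ep),B(\ep))$ such that $A(\ep)$, $B(\ep)$, $C(\ep)$ are the conjugates of
\[
A+\ep p(A),\qquad B+\ep q(B),\qquad C+\ep r(C)
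\]
by holomorphic invertible matrices equal to $1$ at $\ep=0$.
\end{lemma}

\begin{proof}
Consider $\delta(X,Y,Z)=[X,A]+[Y,B]+[Z,C]$. A matrix is orthogonal to the image of $\delta$ under the trace form exactly when it commutes with $A$ and $B$, that is, when it is scalar. Hence the image is $\mathfrak{sl}_n$, and $\dim\ker\delta=2n^2+1$. The kernel contains $\fz(A)\oplus\fz(B)\oplus\fz(C)$ and the triples $(\eta,\eta,\eta)$. These subspaces have dimensions $n^2+2$ and $n^2$ and meet in a line, so they span the kernel. Applying this to $(X,0,Z)$ gives (i).

The map which sends three invertible matrices to the sum of the three conjugates in (ii) takes values in $\mathfrak{sl}_n$. At $\ep=0$ its differential at $(1,1,1)$ is $\delta$. By the implicit function theorem we can make this sum zero for small $\ep$. Irreducibility is an open condition. Finally, $\fz(A+\ep p(A))$ contains $\fz(A)$, and for small $\ep$ its dimension cannot be larger. The same applies to $B$ and $C$, so \eqref{rigid} persists.
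\end{proof}

\begin{theorem}\label{gamma}
Let $(A,B)$ be a rigid pair of size $n$ with $A,B,C$ diagonalizable. Let $Aw=aw$ and $\ell B=b\ell$, where $a$ and $b$ are simple eigenvalues and $\ell w\ne0$. Then, for every $\Phi\in\DMR(K)$,
\begin{equation}\label{E-gamma}
\frac{\ell\,\Phi(tA,tB)\,w}{\ell w}=\prod_{i=1}^{M}\frac{\Gamma_\Phi(t\alpha_i)}{\Gamma_\Phi(t\beta_i)} .
\end{equation}
Here $M\le2(n-1)$, and $\alpha_i,\beta_i$ are integral linear forms in the eigenvalues of $A,B,C$. These forms depend only on the multiplicities of the eigenvalues and on which two are marked.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. Choose eigenvalues $a_0,b_0,c_0$ of $A,B,C$ with the largest multiplicities $m_A,m_B,m_C$. As $a$ and $b$ are simple, we can take $a_0\ne a$ and $b_0\ne b$.

By Lemma \ref{L-rigid} (ii) we may move the eigenvalues in any direction which preserves the total trace, and both sides of \eqref{E-gamma} vary continuously, coefficient by coefficient. The matrix $A$ is not scalar, so the sum of one eigenvalue of each of $A,B,C$ is not proportional to the total trace as a linear form. We may therefore assume that no such sum is zero. After adding scalars, we have $a_0=b_0=0$. Put $\lambda=c_0$. Then $C$, $A+\lambda$ and $B+\lambda$ are invertible, and $\lambda\ne0$.

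It follows that $A_\lambda$ and $B_\lambda$ are diagonalizable, with $a+\lambda$ and $b+\lambda$ as simple eigenvalues. The matrix $A_\lambda+B_\lambda=\lambda+\binom11(A,\ B)$ is diagonalizable too, because $(A,\ B)\binom11=-C$ is invertible and diagonalizable. By (K1), $\mc_\lambda(A,B)$ is a rigid pair with three diagonalizable residues. Its eigenvalues are integral linear forms in the old ones, and its multiplicities are determined by the old ones. Its size is $2n-m_A-m_B-m_C$, which is less than $n$, since \eqref{rigid} gives $n^2+2\le n(m_A+m_B+m_C)$.

The row $\ell'=\ell u_\lambda$ vanishes on $\ker A\oplus0$ and on $\ker B_\lambda$. It vanishes on $0\oplus\ker B$ as well, because $b\ne0$. Thus $\ell'$ vanishes on $N$, and the left-hand side of \eqref{step} can be computed in $\mc_\lambda(A,B)$. Since $\ell'w'=a\,\ell w\ne0$, the induction hypothesis applies to it, and \eqref{step} gives \eqref{E-gamma}.
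\end{proof}

\section{A trace function and its vanishing on rigid systems}\label{sec-4}

The preceding argument follows two eigenvectors down to rank one. An eigenspace of higher dimension is lost at some stage of the algorithm, so we need another invariant. We construct it from the Lie algebra.

For $z\in K$, let $\DMR_z(K)$ consist of the $\Phi\in\DMR(K)$ with $\zeta_\Phi(2)=z$. Put $e_\infty=-e_0-e_1$ and
\begin{equation}\label{product}
\varphi\circledast\Phi=\Phi(\varphi e_0\varphi^{-1},e_1)\,\varphi .
\end{equation}
We rely on two known results.
\begin{itemize}
\item[(D1)] (Racinet \cite{Ra}.) Under $\circledast$, $\DMR_0$ is a pro-unipotent group scheme, and $\DMR_0(K)$ acts simply transitively on $\DMR_z(K)$. Its Lie algebra over $\C$ is $\prod_{k\ge3}\fd_k$, where $\fd_k$ is a space of Lie polynomials of degree $k$. The subspace
\[
\fd_k'=\{\psi\in\fd_k\mid\zeta_\psi(k)=0\}
\]
equals $\fd_k$ when $k$ is even, and $\pi(\psi)$ is primitive for $\Delta_*$ when $\psi\in\fd_k'$.
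\item[(D2)] (Enriquez--Furusho \cite{EF}, Schneps \cite{Sch}; see also \cite{KM}.) For each $\psi\in\fd_k$ there is a Lie polynomial $\chi$ of degree $k$ such that $[\psi,e_0]+[\chi,e_\infty]=0$.
\end{itemize}

\begin{definition}
For $\psi\in\fd_k'$, with $\chi$ as in (D2), put
\[
H_\psi(A,B)=\frac1{k+1}\tr\bigl(A\,\psi(A,B)+C\,\chi(A,B)\bigr).
\]
\end{definition}

\begin{theorem}\label{vanish}
Let $\psi\in\fd_k'$. Then $H_\psi(A,B)=0$ for every rigid pair. More generally, every rigid tuple satisfies
\begin{equation}\label{E-vanish}
\sum_{j=2}^mH_\psi(A_1+\cdots+A_{j-1},\,A_j)=0 .
\end{equation}
\end{theorem}

For the proof we fix $\psi$, write $H=H_\psi$, and show that $H$ is unchanged by convolution.

\begin{lemma}\label{L-H}
{\rm(i)} We have $dH=\tr\bigl(\psi(A,B)\,dA+\chi(A,B)\,dC\bigr)$.

\noindent{\rm(ii)} The function $H$ is unchanged when scalars are added to $A$ and $B$. It vanishes on commuting pairs, and its value on a block triangular pair is the sum of its values on the diagonal blocks.

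\noindent{\rm(iii)} There is a linear combination $\mathcal H(R)$ of traces of monomials in $R_1,\ldots,R_{k+1}$ such that $H(A,vu)=\mathcal H(R)$ whenever $R$ is the transfer function of $(A,u,v)$.
\end{lemma}

\begin{proof}
By (D2), the polynomial $F=e_0\psi+e_\infty\chi$ equals $\psi e_0+\chi e_\infty$. So, as a polynomial in the free letters $e_0$ and $e_\infty$, it is invariant under cyclic rotation of words. Each of the $k+1$ positions then makes the same contribution to $d\tr F$, which proves (i). The first claim of (ii) follows from (i), since $\psi(A,B)$ and $\chi(A,B)$ have trace zero. The other two claims are clear from the definition.

Now write $F$ in the letters $e_0,e_1$. Every word contains $e_1$, and under the trace we may rotate it so that it ends in $e_1$. The identity
\[
\tr(A^{j_1-1}vu\cdots A^{j_r-1}vu)=(-1)^r\tr(R_{j_1}\cdots R_{j_r})
\]
gives (iii).
\end{proof}

\begin{lemma}\label{L-var}
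For every transfer function $R$ and every $c\in\C$,
\[
\frac{d}{d\ep}\,\mathcal H\Bigl(R(s)+\frac{\ep}{s-c}R(s)\Bigr)\Big|_{\ep=0}=0 .
\]
\end{lemma}

\begin{proof}
Let $R$ come from $(A,u,v)$. The derivative is a polynomial in $c$, so we may assume that $c+C$ is invertible. On $V\oplus U$ define
\[
\widetilde C=\begin{pmatrix}C&0\\0&-c\end{pmatrix},\qquad
\widetilde u=(u,\ 1),\qquad
w=\begin{pmatrix}-(c+C)^{-1}v\\ 1+u(c+C)^{-1}v\end{pmatrix},\qquad
\widetilde v_\ep=\begin{pmatrix}v\\0\end{pmatrix}+\ep w,
\]
and put $\widetilde B_\ep=\widetilde v_\ep\widetilde u$ and $\widetilde A_\ep=-\widetilde C-\widetilde B_\ep$. One checks at once that
\begin{equation}\label{eigen}
\widetilde uw=1,\qquad \widetilde A_0w=cw .
\end{equation}
Let $\widetilde R_\ep$ be the transfer function of $(\widetilde A_\ep,\widetilde u,\widetilde v_\ep)$. By \eqref{inverse} and the resolvent identity,
\begin{align*}
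\widetilde R_\ep(s)^{-1}
&=R(s)^{-1}+\ep\Bigl(\frac{1+u(c+C)^{-1}v}{s-c}-u(s+C)^{-1}(c+C)^{-1}v\Bigr)\\
&=\Bigl(1+\frac{\ep}{s-c}\Bigr)R(s)^{-1}.
\end{align*}
Thus the derivative in the lemma is the negative of the derivative of $H(\widetilde A_\ep,\widetilde B_\ep)$ at $\ep=0$. Since $\widetilde C$ is constant and $d\widetilde A_\ep/d\ep=-w\widetilde u$, Lemma \ref{L-H} (i) shows that it equals
\[
\tr\bigl(\widetilde u\,\psi(\widetilde A_0,\widetilde B_0)\,w\bigr)=\tr\pi(\psi)[R(s+c)]\big|_{t=1}.
\]
Here we have used \eqref{eigen} and Lemma \ref{L-eigen}.

The coefficients $l_1,l_2,\ldots$ of $\log Y(s)$ are primitive for $\Delta_*$ and freely generate $\C\langle y_1,y_2,\ldots\rangle$. So the primitive element $\pi(\psi)$ is a Lie polynomial of weight $k$ in the $l_j$. Its coefficient of $l_k$ is its coefficient of $y_k$, namely $\zeta_\psi(k)=0$. It is therefore a sum of commutators, and the last trace vanishes.
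\end{proof}

\begin{proposition}\label{P-inv}
For every pair $(A,B)$ and every $\lambda\in\C$, we have $H(A_\lambda,B_\lambda)=H(A,B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-conv}, the transfer function of $(A_\lambda-\lambda,u_\lambda,\iota_1)$ is $S_\lambda(s)=sR(s)/(s+\lambda)$. Hence $H(A_\lambda,B_\lambda)=\mathcal H(S_\lambda)$ by Lemma \ref{L-H}. As $\partial S_\lambda/\partial\lambda=-S_\lambda/(s+\lambda)$, Lemma \ref{L-var} shows that this value does not depend on $\lambda$. At $\lambda=0$ it is $\mathcal H(R)=H(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Denote the sum in \eqref{E-vanish} by $H(\mathbf A)$. It has the three properties in Lemma \ref{L-H} (ii).

Let $\mathbf G$ be the convolution of $\mathbf A$, and consider the pair $(G_1+\cdots+G_{j-1},G_j)$. It preserves the subspace $V_j$ of vectors whose last $m-j$ blocks vanish, and acts by zero on the quotient. Inside $V_j$ it preserves the subspace of vectors $(x,\ldots,x,y,0,\ldots,0)$ with $y$ in the $j$-th place. On that subspace it is the convolution of $(A_1+\cdots+A_{j-1},A_j)$, and on the quotient of $V_j$ by it, it acts by the scalars $(\lambda,0)$. Proposition \ref{P-inv} now gives $H(\mathbf G)=H(\mathbf A)$.

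The $G_i$ commute on $N$, so $H(\mc_\lambda\mathbf A)=H(\mathbf A)$. By (K2) we are reduced to $n=1$, where $H(\mathbf A)=0$.
\end{proof}

\begin{remark}
These identities are not vacuous. By Lemma \ref{L-H} (i), the function $H_\psi$ on pairs of all sizes determines $\psi$. By Brown \cite{Br} and Furusho \cite{Fu}, the double shuffle Lie algebra contains a free Lie algebra with one generator in each odd degree at least $3$, and its commutators lie in the spaces $\fd'_k$. Hence $\fd_8'\ne0$, and $\dim\fd_k'$ grows exponentially. In particular, the rigid pairs of all sizes satisfy a common trace identity of degree $9$ which fails for general pairs.
\end{remark}

\section{Connection matrices and duality formulas}\label{sec-5}

For a matrix $A$, put
\[
\fs(A)=\{\xi\in\fz(A)\mid \tr(\xi A^j)=0\ \text{for all }j\ge0\}.
\]
This space contains $[\fz(A),\fz(A)]$, so it is a Lie algebra, and
\[
S(A)=\exp\bigl(\fs(A)\otimes tK[[t]]\bigr)
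\]
is a group. The projections onto the generalized eigenspaces of $A$ are polynomials in $A$. Hence an element of $S(A)$ has determinant $1$ on each of these spaces. In particular it fixes the eigenvectors belonging to simple eigenvalues.

\begin{theorem}\label{T-main}
Let $(A,B)$ be a rigid pair. Suppose that $\Phi,\Phi'\in\DMR(K)$ satisfy $\zeta_\Phi(k)=\zeta_{\Phi'}(k)$ for all $k\ge2$. Then
\[
\Phi(tA,tB)\in S(B)\,\Phi'(tA,tB)\,S(A).
\]
\end{theorem}

We first prove the infinitesimal statement, and then integrate it.

\begin{lemma}\label{L-inf}
Let $(A,B)$ be rigid and $\psi\in\fd_k$. Then $\psi(A,B)=\eta+\xi$ with $\eta\in\fz(B)$ and $\xi\in\fz(A)$. If $\psi\in\fd_k'$, we can take $\eta\in\fs(B)$ and $\xi\in\fs(A)$.
\end{lemma}

\begin{proof}
By (D2) and Lemma \ref{L-rigid} (i), we can write
\[
\psi(A,B)=\eta+\xi,\qquad \chi(A,B)=\eta+\theta
\]
with $\xi\in\fz(A)$, $\eta\in\fz(B)$ and $\theta\in\fz(C)$. Suppose $\psi\in\fd_k'$. At the point $(A,B)$, Lemma \ref{L-H} (i) reads
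\[
dH_\psi=\tr(\xi\,dA-\eta\,dB+\theta\,dC).
\]
By Theorem \ref{vanish}, $H_\psi$ vanishes along each family in Lemma \ref{L-rigid} (ii). The conjugations contribute nothing to the derivative, since $\tr(\xi[X,A])=0$ for all $X$, and likewise for $\eta$ and $\theta$. Therefore the linear form
\[
\tr\bigl(\xi\,p(A)-\eta\,q(B)+\theta\,r(C)\bigr)
\]
in $(p,q,r)$ vanishes whenever $\tr(p(A)+q(B)+r(C))$ does. It is thus $c$ times the latter form for some $c\in\C$. This means that $\xi-c\in\fs(A)$ and $\eta+c\in\fs(B)$.
\end{proof}

Let $\exp_\circledast$ denote the exponential map of $\DMR_0$.

\begin{lemma}\label{L-int}
Let $\psi\in\prod_kK\otimes\fd_k$ and $\Phi\in\DMR(K)$. Suppose that $\psi(tA,tB)=\eta+\xi$ with $\eta\in\fz(B)\otimes tK[[t]]$ and $\xi\in\fz(A)\otimes tK[[t]]$. Then
\[
(\exp_\circledast(\psi)\circledast\Phi)(tA,tB)=e^\eta\,\Phi(tA,tB)\,e^\xi .
\]
\end{lemma}

\begin{proof}
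If $\varphi(tA,tB)=gh$, where $g$ commutes with $B$ and $h$ commutes with $A$, then \eqref{product} gives
\[
(\varphi\circledast\Phi)(tA,tB)=\Phi(g\,tA\,g^{-1},tB)\,gh=g\,\Phi(tA,tB)\,h .
\]
Put $\Phi_\tau=\exp_\circledast(\tau\psi)\circledast\Phi$; its coefficients are polynomials in $\tau$. Modulo $\ep^2$ we have $\Phi_{\tau+\ep}=(1+\ep\psi)\circledast\Phi_\tau$. Taking $g=1+\ep\eta$ and $h=1+\ep\xi$, we see that $M(\tau)=\Phi_\tau(tA,tB)$ satisfies $dM/d\tau=\eta M+M\xi$. Hence $M(1)=e^\eta M(0)e^\xi$.
\end{proof}

Reading \eqref{product} modulo the words which contain $e_1$ at least twice, we find
\begin{equation}\label{additive}
\zeta_{\varphi\circledast\Phi}(k)=\zeta_\varphi(k)+\zeta_\Phi(k),\qquad
\zeta_{\exp_\circledast(\psi)}(k)=\zeta_\psi(k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-main}]
By (D1) we have $\Phi=\exp_\circledast(\psi)\circledast\Phi'$ for some $\psi$, and \eqref{additive} shows that $\psi\in\prod_kK\otimes\fd_k'$. Apply Lemma \ref{L-inf} to a basis of each $\fd_k'$, and then apply Lemma \ref{L-int}.
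\end{proof}

To draw consequences, we compare $\Phi$ with solutions which are known to satisfy the duality. They are supplied by the following facts on associators (Drinfeld \cite{Dr}, see also \cite{BN}), combined with Furusho's theorem \cite{Fu} that associators satisfy the double shuffle relations.
\begin{itemize}
\item[(D3)] There is a solution $\Phi^{\rm ev}$ with rational coefficients which has only terms of even degree, satisfies \eqref{duality}, and has $\zeta_{\Phi^{\rm ev}}(2)\neq0$. The Grothendieck--Teichm\"uller group $\mathsf{GRT}_1$ is a subgroup of $\DMR_0$ whose elements satisfy \eqref{duality}. For each odd $k\ge3$, its Lie algebra contains an element $\sigma_k$ of degree $k$ with $\zeta_{\sigma_k}(k)=1$.
\end{itemize}
For $z\in K$, let $\Phi^{[z]}$ be obtained from $\Phi^{\rm ev}$ by multiplying the part of degree $2j$ by $(z/\zeta_{\Phi^{\rm ev}}(2))^j$. All the relations in question are homogeneous, so $\Phi^{[z]}$ lies in $\DMR_z(K)$ and satisfies \eqref{duality}. By (D1) and \eqref{additive}, every $\Phi\in\DMR_z(K)$ has $\zeta_\Phi(2j)=\zeta_{\Phi^{[z]}}(2j)$, which is a fixed multiple of $z^j$. The case $\Phi=\Phi_{\rm KZ}$ identifies the multiple:
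\begin{equation}\label{even}
\zeta_\Phi(2j)=\frac{\zeta(2j)}{\zeta(2)^j}\,z^j .
\end{equation}

\begin{theorem}\label{T-dual}
For every rigid pair $(A,B)$ and every $\Phi\in\DMR(K)$,
\[
\Phi(tA,tB)\in S(B)\,\Phi(tB,tA)^{-1}\,S(A).
\]
\end{theorem}

\begin{proof}
Put $z=\zeta_\Phi(2)$ and
\[
\varphi=\exp_\circledast\Bigl(\sum_{k\ge3\ {\rm odd}}\zeta_\Phi(k)\sigma_k\Bigr),\qquad
\Phi'=\varphi\circledast\Phi^{[z]} .
\]
By \eqref{additive} and \eqref{even}, $\Phi$ and $\Phi'$ have the same single zeta values. Since $\varphi$ and $\Phi^{[z]}$ satisfy \eqref{duality}, so does $\Phi'$:
\[
\Phi'(e_1,e_0)=\Phi^{[z]}(\varphi^{-1}e_1\varphi,e_0)\,\varphi^{-1}
=\varphi^{-1}\,\Phi^{[z]}(e_1,\varphi e_0\varphi^{-1})=\Phi'(e_0,e_1)^{-1}.
\]
Now apply Theorem \ref{T-main} to the rigid pairs $(A,B)$ and $(B,A)$. It shows that $\Phi(tA,tB)$ and $\Phi(tB,tA)^{-1}$ both lie in the double coset $S(B)\,\Phi'(tA,tB)\,S(A)$.
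\end{proof}

For a word $W$, let $W^\dagger$ be the dual word, obtained by reversing $W$ and exchanging $e_0$ and $e_1$.

\begin{corollary}
Let $(A,B)$ be rigid, and let $Aw=aw$ and $\ell B=b\ell$ with simple eigenvalues $a$ and $b$. For every $k$, the linear duality relation
\[
\sum_{\deg W=k}\bigl(\ell\,W(A,B)\,w\bigr)\,
\Bigl(\langle\Phi\mid W\rangle-(-1)^k\langle\Phi\mid W^\dagger\rangle\Bigr)=0
\]
follows from the regularized double shuffle relations.
\end{corollary}

\begin{proof}
The group $S(A)$ fixes $w$ and $S(B)$ fixes $\ell$, so $\ell\,\Phi(tA,tB)\,w=\ell\,\Phi(tB,tA)^{-1}w$. The inverse of $\Phi$ is its antipode. Hence the coefficient in $\Phi(e_1,e_0)^{-1}$ of a word $W$ of degree $k$ is $(-1)^k\langle\Phi\mid W^\dagger\rangle$. Compare the coefficients of $t^k$.
\end{proof}

For multiple eigenvalues the natural quantities are determinants. Let $V_0$ be a sum of generalized eigenspaces of $A$. Let $V_1$ be a sum of generalized eigenspaces of $B$, and let $P$ be the projection onto $V_1$ along the remaining ones. Assume that $P\colon V_0\to V_1$ is an isomorphism, and define
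\[
D(M)=\frac{\det(PM\colon V_0\to V_1)}{\det(P\colon V_0\to V_1)} .
\]
This does not depend on the choice of bases. In the situation of Theorem \ref{gamma}, $D(\Phi(tA,tB))$ is the left-hand side of \eqref{E-gamma}.

\begin{theorem}\label{T-det}
Let $(A,B)$ be rigid. There are complex numbers $c_k$, depending only on $A,B,V_0,V_1$, such that for every $\Phi\in\DMR(K)$,
\[
D\bigl(\Phi(tA,tB)\bigr)=D\bigl(\Phi(tB,tA)^{-1}\bigr)=\exp\Bigl(\sum_{k\ge2}c_k\,\zeta_\Phi(k)\,t^k\Bigr).
\]
\end{theorem}

\begin{proof}
If $\xi$ commutes with $A$ and $\eta$ commutes with $B$, then
\begin{equation}\label{Dchar}
D(e^\eta Me^\xi)=\exp\bigl(\tr\xi|_{V_0}+\tr\eta|_{V_1}\bigr)\,D(M).
\end{equation}
So the first equality follows from Theorem \ref{T-dual}.

For $\psi\in\fd_k$, write $\psi(A,B)=\eta+\xi$ as in Lemma \ref{L-inf}, and put $L_k(\psi)=\tr\xi|_{V_0}+\tr\eta|_{V_1}$. The decomposition is unique up to moving a scalar from $\xi$ to $\eta$, and $\dim V_0=\dim V_1$. Hence $L_k$ is a well-defined linear form. It vanishes on $\fd_k'$ by the same lemma. Thus $L_k=0$ for even $k$, and $L_k(\psi)=c_k\zeta_\psi(k)$ for odd $k$, with some $c_k\in\C$.

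Write $\Phi=\exp_\circledast(\psi)\circledast\Phi^{[z]}$ with $z=\zeta_\Phi(2)$. By Lemma \ref{L-int}, \eqref{additive} and \eqref{Dchar},
\[
D\bigl(\Phi(tA,tB)\bigr)=\exp\Bigl(\sum_{k\ {\rm odd}}c_k\zeta_\Phi(k)t^k\Bigr)\,D\bigl(\Phi^{[z]}(tA,tB)\bigr).
\]
The last factor is a fixed complex power series in $zt^2$ with constant term $1$. By \eqref{even}, its logarithm has the form $\sum_jc_{2j}\zeta_\Phi(2j)t^{2j}$.
\end{proof}

Since $\zeta(k)\ne0$, the $c_k$ can be read off from the single solution $\Phi_{\rm KZ}$. This gives a transfer principle.

\begin{corollary}
If $D(\Phi_{\rm KZ}(tA,tB))=\prod_i\Gamma(1+t\alpha_i)^{n_i}$ for a rigid pair, with finitely many $\alpha_i\in\C$ and $n_i\in\mathbb Z$, then $D(\Phi(tA,tB))=\prod_i\Gamma_\Phi(t\alpha_i)^{n_i}$ for every $\Phi\in\DMR(K)$.
\end{corollary}

We close by measuring the distance between these results and the full duality.

\begin{proposition}\label{faithful}
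If $F\in K\langle\!\langle e_0,e_1\rangle\!\rangle$ satisfies $F(tA,tB)=0$ for every rigid pair, then $F=0$.
\end{proposition}

\begin{proof}
We may assume that $F$ is homogeneous with complex coefficients, and we use induction on its degree. Degree zero is clear. Otherwise write $F=e_0F_0+e_1F_1$.

Let $(A,B)$ be rigid with $A$ and $B$ invertible. For all but finitely many $\lambda$ we have $N=0$, and then $(A_\lambda,B_\lambda)$ is rigid by (K1). Hence $F(A_\lambda,B_\lambda)=0$ for all $\lambda$. For $\lambda=0$ the convolution is $(\iota_0u_0,\iota_1u_0)$, so that
\[
0=\bigl(\iota_0F_0(A,B)+\iota_1F_1(A,B)\bigr)\,u_0 .
\]
As $u_0=(A,\ B)$ is surjective, $F_0(A,B)=F_1(A,B)=0$. Adding small scalars and passing to the limit, we get the same for all rigid pairs. By induction, $F_0=F_1=0$.
\end{proof}

\begin{remark}
The solutions $1$ and $\exp_\circledast(\psi)$, for $0\ne\psi\in\fd_8'$, are distinct and have the same single zeta values. By Proposition \ref{faithful}, the groups $S(A)$ and $S(B)$ cannot be omitted from Theorem \ref{T-main}. By the same proposition, they can be omitted from Theorem \ref{T-dual} if and only if the duality deduction problem has an affirmative answer in full.
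\end{remark}

\end{document}
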